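\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cP}{{\cal P}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cG}{{\cal G}}

\begin{document}
\title{Vertex singularities in mixed boundary value problems for the Navier-Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mixed boundary value problems for the Stokes and Navier-Stokes systems in polyhedra are studied. We determine all numbers in the strip $-1<\re\lambda<0$ which occur as singular exponents at a vertex: they are exactly the nonreal numbers with $\re\lambda\ne-1/2$. Each of them occurs for the Dirichlet-Neumann problem and, if slip and outlet conditions are admitted, in a Lipschitz cone with 14 faces. Consequently, small flows driven by smooth forces can be unbounded, and no inclusion $u\in L_q$, $q>6$, or $u\in W^{1,s}$, $s>2$, holds in all polyhedra.
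\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The velocity $u$ and the pressure $p$ of a viscous incompressible fluid in steady motion satisfy
\begin{equation}\label{NS}
-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0 .
\end{equation}
If the fluid fills a polyhedron $\cG\subset\mathbb R^3$, a face may be a wall, an inlet or outlet, or a free surface. Following Maz'ya and Rossmann \cite{MR}, we allow on each face one of the conditions
\begin{itemize}
\item[(i)] $u=0$ \ (Dirichlet),
\item[(ii)] $u_\tau=0$, \ $-p+2\nu\eps_{n,n}(u)=0$ \ (outlet),
\item[(iii)] $u_n=0$, \ $\eps_{n,\tau}(u)=0$ \ (slip),
\item[(iv)] $-pn+2\nu\eps(u)n=0$ \ (Neumann).
\end{itemize}
Here $\eps(u)$ is the symmetric gradient, and the indices $n,\tau$ indicate normal and tangential components. By scaling, we may assume that $\nu=1$.

It is proved in \cite{MR} that the smoothness of a weak solution $(u,p)\in W^{1,2}(\cG)^3\times L_2(\cG)$ is governed by singular exponents at the edges and vertices. The edge exponents are roots of explicit equations. The vertex exponents are the numbers $\lambda$ for which the Stokes problem in the tangent cone has a solution with velocity homogeneous of degree $\lambda$. They are the eigenvalues of an operator pencil, and in general no formula for them is available. The first question about them is whether they can lie in the strip $-1<\re\lambda<0$. Indeed, an eigenvalue with $-1/2<\re\lambda<0$ corresponds to an unbounded velocity with finite Dirichlet integral near the vertex. The present paper describes all eigenvalues that can occur in this strip.

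\begin{Th}\label{T1}
For $-1<\re\lambda<0$, the following assertions are equivalent.
\begin{itemize}
\item[{\em 1)}] $\lambda$ is an eigenvalue for some polyhedral cone and some choice of the conditions {\em (i)--(iv)} on its faces.
\item[{\em 2)}] $\im\lambda\ne0$ and $\re\lambda\ne-1/2$.
\item[{\em 3)}] $\lambda$ is an eigenvalue for a Lipschitz graph cone with $14$ faces.
\item[{\em 4)}] $\lambda$ is an eigenvalue for a polyhedral cone which has only Dirichlet and Neumann faces.
\end{itemize}
\end{Th}

\begin{Th}\label{T2}
Let $q>6$ and $1<s<2$. There is a pyramid $\cG$, with one of the conditions {\em (i)--(iv)} on each face, which has the following properties.
\begin{itemize}
\item[{\em 1)}] For every $f\in C_0^\infty(\cG)^3$ outside a certain hyperplane and all sufficiently small $t\ne0$, the small weak solution of {\em (\ref{NS})} with force $tf$ satisfies $u\notin L_q(\cG)^3$.
\item[{\em 2)}] For $f=0$, the problem has nonzero solutions of arbitrarily small norm in $W^{1,s}(\cG)^3\times L_s(\cG)$.
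\end{itemize}
The pyramid can be chosen either as a Lipschitz polyhedron with $15$ faces, or so that only the conditions {\em (i)} and {\em (iv)} occur.
\end{Th}

By Sobolev's theorem, the solution in 1) does not belong to $W^{1,3q/(q+3)}$. Thus the exponents in $u\in W^{1,2}\subset L_6$ cannot be increased for the class of all polyhedra.

The earlier results on the strip that we know of assert that it is free of eigenvalues. For the Dirichlet problem in an arbitrary cone, see Maz'ya and Plamenevski\u{\i} \cite{MP}, Dauge \cite{D}, and Kozlov, Maz'ya and Schwab \cite{KMS}. Kozlov, Maz'ya and Rossmann treated the conditions (i)--(iii) when every edge has a Dirichlet face \cite[Th.6.1.5]{KMR} (see also \cite{KMR98}), and the Neumann problem in Lipschitz graph cones \cite[Th.6.3.2]{KMR}. For the Dirichlet problem and for this Neumann problem, it follows in \cite{MR} that $u$ is H\"older continuous and belongs to $W^{1,3+\eps}$.

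For the Dirichlet-Neumann problem in an arbitrary polyhedron, \cite{MR} gives only $u\in W^{2,8/7+\eps}$. The edge exponents of this problem exceed $1/4$, so the edges alone would permit H\"older continuity and $u\in W^{1,8/3}$. Theorem \ref{T2} shows that both properties can fail at a vertex. The cones in Theorem \ref{T1}, 4) have multiply connected cross-sections and are not Lipschitz at the vertex. We do not decide whether the conditions (i) and (iv) alone can produce an unbounded velocity in a Lipschitz polyhedron.

The paper is divided into five sections. In Section 1, the eigenvalue problem is written in terms of $\Lambda=(1-\lambda)(\lambda+2)$, and the implication $1)\Rightarrow2)$ is proved. Here we use an idea from \cite{KMS,KMR}, namely to weight the radial components of the solution and the test function differently.

Section 2 contains a criterion for a prescribed number to be an eigenvalue in a narrow cone. It is applied in Sections 3 and 4 to prove that 2) implies 3) and 4). The mechanism is the same in both cases. Incompressibility requires a lateral inflow equal to $\Lambda$ times the normalized radial flux. Thin parts of the cross-section act as levers and force this inflow to be a prescribed real linear functional of the radial velocity. The eigenvalue arises where the two requirements nearly coincide. The use of thin bars to impose constraints is familiar from the theory of elastic composites, see Milton and Cherkaev \cite{MC} and Camar-Eddine and Seppecher \cite{CS}. Theorem \ref{T2} is proved in the last section.

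\section{The operator pencil}

Let $\cK=\{x:\ \omega=x/|x|\in\Omega\}$, where $\Omega$ is a domain on the unit sphere bounded by finitely many disjoint closed spherical polygons. Adjacent faces may be coplanar. A vector field is {\em admissible} if it satisfies $u=0$, $u_\tau=0$, $u_n=0$ on the faces of type (i), (ii), (iii), respectively.

As in \cite[Section 3.1]{MR}, $\lambda$ is an {\em eigenvalue} if there is a nonzero pair $(U,P)$, homogeneous of degrees $\lambda$ and $\lambda-1$, with $U|_\Omega\in W^{1,2}$ admissible, $P|_\Omega\in L_2$, $\nabla\cdot U=0$, and
\begin{equation}\label{pencil}
\int_\Omega\big(2\eps(U):\eps(U')-P\,\nabla\cdot U'\big)\,d\omega=0
\end{equation}
for all admissible $U'$ of degree $-1-\lambda$ with $U'|_\Omega\in W^{1,2}$. Such a pair is a weak solution of the homogeneous Stokes problem away from the vertex. To see this, insert $U'(x)=\int_0^\infty t^\lambda V(tx)\,dt$, where $V$ is a test function with compact support in $\overline\cK\setminus\{0\}$. All products of complex vectors and matrices in this paper are bilinear.

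Suppose that $\Lambda=(1-\lambda)(\lambda+2)\ne0$. We write
\[
U=|x|^\lambda\big((1-\lambda)\varphi\,\omega+w\big),\qquad
U'=|x|^{-1-\lambda}\big((\lambda+2)\varphi'\omega+w'\big),
\]
where $w,w'$ are tangent to the sphere. The space $\cH$ of admissible pairs $W=(\varphi,w)$ does not depend on $\lambda$ and is invariant under complex conjugation. With the index $\omega$ denoting differential operators on the sphere, put $\sigma=\nabla_\omega\varphi-w$ and
\[
TW=\nabla_\omega\cdot w+\Lambda\varphi,\qquad
a(W,W')=\int_\Omega\big(2\eps_\omega(w):\eps_\omega(w')+\Lambda\,\sigma\cdot\sigma'+2\Lambda(\Lambda-3)\varphi\varphi'\big)\,d\omega .
\]

\begin{Le}\label{L1}
The number $\lambda$ is an eigenvalue if and only if there is a nonzero $W\in\ker T$ such that $a(W,W')=0$ for all $W'\in\ker T$. In particular, $-1-\lambda$ is an eigenvalue together with $\lambda$.
\end{Le}

P r o o f. On $\Omega$, the radial, mixed and tangential parts of $\eps(U)$ are
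\begin{equation}\label{strain}
\lambda(1-\lambda)\varphi,\qquad \tfrac12(1-\lambda)\sigma,\qquad \eps_\omega(w)+(1-\lambda)\varphi I .
\end{equation}
The same holds for $U'$ with $-1-\lambda$ in place of $\lambda$. Hence $\nabla\cdot U=TW$ and $\nabla\cdot U'=TW'$ on $\Omega$. If both vanish, then
\[
2\eps(U):\eps(U')=2\eps_\omega(w):\eps_\omega(w')+\Lambda\,\sigma\cdot\sigma'
+\big(2\Lambda(\Lambda-2)-6\Lambda+4\Lambda\big)\varphi\varphi',
\]
which is the integrand of $a$. The operator $T:\cH\to L_2(\Omega)$ is onto, because $\Lambda\ne0$ and every function of mean zero is the divergence of a field vanishing on $\partial\Omega$. Thus a functional vanishing on $\ker T$ is represented by a unique pressure $P$. In particular, $U=0$ implies $P=0$. \hfill$\Box$

\begin{Le}\label{L2}
There are no eigenvalues in the interval $(-1,0)$ or on the line $\re\lambda=-1/2$.
\end{Le}

P r o o f. For these $\lambda$, the number $\Lambda=\frac94-(\lambda+\frac12)^2$ is real and greater than 2. If $W\in\ker T$, then $\overline W\in\ker T$ and
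\[
a(W,\overline W)=\int_\Omega\big(2|\eps^\circ_\omega(w)|^2+\Lambda|\sigma|^2+3\Lambda(\Lambda-2)|\varphi|^2\big)\,d\omega,
\]
where $\eps_\omega^\circ$ is the traceless part of $\eps_\omega$. This vanishes only for $W=0$. \hfill$\Box$\\

This proves $1)\Rightarrow2)$ in Theorem \ref{T1}. The implications $3)\Rightarrow1)$ and $4)\Rightarrow1)$ are trivial. In Sections 2--4, we fix a number $\lambda$ in the strip satisfying 2). Then $\im\Lambda\ne0$ and $\re\Lambda>2$.

\section{Eigenvalues in narrow cones}

\subsection{Plane coordinates}

Let $\cK=\{t(y,1):\ t>0,\ y\in\cP\}$, where $\cP$ is a plane polygonal domain in the disc $|y|<3d$ with at least one Dirichlet side, and $d$ is small. For $W=(\varphi,w)$, we extend $U_0=\varphi\omega+w$ homogeneously of degree zero. Let $v(y)$ consist of the first two Cartesian components of $U_0(y,1)$, and put
\[
\rho=(1+|y|^2)^{1/2},\qquad \psi=(y,1)\cdot U_0=\rho\varphi,\qquad \eta=\nabla\psi-v .
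\]
We identify $W$ with $(\psi,v)$. The admissibility conditions become
\[
\mbox{(i) }\ \psi=0,\ v=0,\qquad \mbox{(ii) }\ \psi=0,\ v_\tau=0,\qquad
\mbox{(iii) }\ v\cdot n=(y\cdot n)(\psi-y\cdot v).
\]
By Korn's inequality,
\[
\|W\|^2=\int_\cP\big(|\eps(v)|^2+|\eta|^2\big)\,dy
\]
defines a norm on $\cH$ equivalent to the $W^{1,2}$ norm. For functions, $\|\cdot\|$ and $\|\cdot\|_S$ denote the norms in $L_2(\cP)$ and $L_2(S)$.

At $x=(y,1)$, the matrix $E=\eps(U_0)$ satisfies $e_i\cdot Ee_j=\eps_{i,j}(v)$, $2x\cdot Ee_i=\eta_i$ for $i,j=1,2$, and $x\cdot Ex=0$. We compare this with (\ref{strain}) for $\lambda=0$. In an orthonormal frame on the sphere which differs from $e_1,e_2$ by $O(d)$, we obtain
\begin{equation}\label{flat}
|\eps_\omega(w)-\eps(v)|+|\sigma-\eta|\le Cd\,(|\eps(v)|+|\eta|)+C|\psi| .
\end{equation}
Furthermore, $d\omega=\rho^{-3}dy$ and $TW=\rho\,\mathrm{tr}\,E+(\Lambda-2)\varphi$. For $\cT=\rho^{-3}T$, a direct calculation gives
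\begin{align}
\cT W&=\rho^{-2}\big(\nabla\cdot v+y\cdot\eps(v)y-y\cdot\eta\big)+(\Lambda-2)\rho^{-4}\psi \label{TT1}\\
&=\nabla\cdot J+\Lambda\rho^{-4}\psi, \label{TT2}
\end{align}
where $J=Av-\rho^{-2}\psi\,y$ and $A=\rho^{-2}(I+y\otimes y)$. Condition (iii) means that $J\cdot n=0$.

\subsection{A criterion}

Let $B$ be a closed disc with center $\Lambda$ which meets neither the real nor the imaginary axis.

\begin{Le}\label{crit}
Suppose that for a sequence $d\to0$ and every $\zeta\in B$, we are given a polygon $\cP$ as above, with boundary conditions, and a field $\eta_0\in L_2(\cP)^2$. Assume that the following holds, with constants independent of $d,\zeta$ and with $o(1)\to0$ uniformly in $\zeta$.
\begin{itemize}
\item[{\em (a)}] $\|\psi\|\le o(1)\|W\|$ for all $W\in\cH$.
\item[{\em (b)}] For a number $c(d)\ne0$, the functional $\ell(W)=c(d)\int_\cP\cT W\,dy$ satisfies
$\ell(W)=\int_\cP\eta_0\cdot\eta\,dy+o(1)\|W\|$ on $\cH$.
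\item[{\em (c)}] For every $g\in L_2(\cP)$, there is $W\in\cH$ such that $\cT W-g$ is constant and $\|W\|\le C\|g\|$.
\item[{\em (d)}] There is $W_0=(\psi,v)\in\cH$ with $\|\eps(v)\|+\|\eta-\eta_0\|=o(1)$.
\item[{\em (e)}] $C^{-1}\le\|\eta_0\|\le C$ and $\int_\cP\eta_0\cdot\eta_0\,dy=c_0(\Lambda-\zeta)(\Lambda-\bar\zeta)+o(1)$, where $c_0>0$.
\item[{\em (f)}] For fixed $d$, the spaces $\cH$ and $L_2(\cP)/\mathbb C$ for nearby $\zeta$ can be identified so that $a$, $\ell$ and $\cT:\cH\to L_2(\cP)/\mathbb C$ are norm continuous in $\zeta$.
\end{itemize}
Then for every sufficiently small $d$, there is $\zeta\in B$ such that $\lambda$ is an eigenvalue for the corresponding cone.
\end{Le}

P r o o f. Let ${\cal Y}$ be the space of all $W\in\cH$ for which $\cT W$ is constant. By (\ref{flat}) and (a),
\begin{equation}\label{aflat}
a(W,W')=\int_\cP\big(2\eps(v):\eps(v')+\Lambda\,\eta\cdot\eta'\big)\,dy+o(1)\|W\|\,\|W'\| .
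\end{equation}
If $W\in{\cal Y}$, then $\cT\overline W=\mathrm{const}+(\Lambda-\bar\Lambda)\rho^{-4}\bar\psi$. By (a) and (c), there is $W'\in{\cal Y}$ with $\|W'-\overline W\|\le o(1)\|W\|$. Since $\Lambda$ is not real, (\ref{aflat}) gives $|a(W,W')|\ge C^{-1}\|W\|^2$. The form $a$ is symmetric. Therefore it defines an isomorphism of ${\cal Y}$ onto its dual with uniformly bounded inverse. Let $W_\zeta\in{\cal Y}$ be the solution of
\begin{equation}\label{aux}
a(W_\zeta,W')=\Lambda\,\ell(W')\quad\mbox{for all }W'\in{\cal Y}.
\end{equation}

By (\ref{TT1}), (a) and (d), we have $\|\cT W_0\|=o(1)$. In view of (c), we may therefore assume that $W_0\in{\cal Y}$. By (\ref{aflat}) and (b), $W_0$ satisfies (\ref{aux}) up to $o(1)\|W'\|$. Hence $\|W_\zeta-W_0\|=o(1)$. It follows that $W_\zeta\ne0$ and
\[
\ell(W_\zeta)=c_0(\Lambda-\zeta)(\Lambda-\bar\zeta)+o(1).
\]
By (c) and (f), ${\cal Y}$ is the kernel of a surjective operator which depends continuously on $\zeta$. So $\ell(W_\zeta)$ is continuous on $B$. Since $\Lambda-\bar\zeta\ne0$ on $B$, its winding number along $\partial B$ is one. Thus $\ell(W_\zeta)=0$ for some $\zeta$, and then the constant $\cT W_\zeta$ is zero. As $\ell$ vanishes on $\ker\cT\subset{\cal Y}$, the result follows from (\ref{aux}) and Lemma \ref{L1}. \hfill$\Box$\\

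In both applications, we write $\zeta=\alpha+i\gamma$. The polygon depends on a further parameter $h$, which is chosen sufficiently small after $d$. The constants in $O(\cdot)$ are independent of $d,h,\zeta$, while those in $O_d(\cdot)$ may depend on $d$.

\subsection{Thin bars}

Let a square of side $\delta$ move by translation along a broken line of length $l\ge\delta$, starting from the position $S$. We call the swept region $T$ a {\em bar}. The mean value of a function $g$ over the square with center $X$ is denoted by $g_X$. If $X$ is the center of $S$, then
\begin{equation}\label{bar1}
\begin{split}
\|\psi-\psi_X\|_T&\le Cl\,\|\nabla\psi\|_T,\\
\|v-v_X\|_T&\le Cl^2\delta^{-1}\|\eps(v)\|_T+Cl^{3/2}\delta^{-1/2}\|\nabla v\|_S .
\end{split}
\end{equation}
This follows from the inequalities of Poincar\'e and Korn on a chain of $O(l/\delta)$ overlapping pieces of size $\delta$. Indeed, the rigid motions which approximate $v$ on two consecutive pieces differ on $T$ by at most $Cl/\delta$ times the norm of $\eps(v)$ on these pieces, and one sums over the chain.

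Now let the bar be straight with ends $X,X'$, let $l\le1$, and put ${\cal E}=\|\eps(v)\|_T+\|\eta\|_T$. Differentiating the mean values along the axis, we obtain
\begin{equation}\label{bar2}
l^{-1}\big|(v_{X'}-v_X)\cdot(X'-X)\big|+\big|\psi_{X'}-\psi_X-v_X\cdot(X'-X)\big|\le C(l/\delta)^{1/2}{\cal E}.
\end{equation}

Bending, on the other hand, needs little energy. For an affine function $L$, the pair $(\psi,v)=(L,\nabla L)$ has $\eps(v)=0$ and $\eta=0$. Suppose that $L$ vanishes on the axis. Let $\chi$ be a smooth function of the axial coordinate which passes from 1 to 0 on an interval of length comparable to $l$. For the pair
\begin{equation}\label{bend}
\psi=\chi L,\qquad v=\chi\nabla L-L\nabla\chi,
\end{equation}
we have $\eps(v)=-L\nabla^2\chi$ and $\eta=2L\nabla\chi$. Hence ${\cal E}^2\le C(\delta/l)^3|\nabla L|^2$. Thus two affine functions which agree on the axis can be joined along the bar at this cost, $L$ being their difference.

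We also use Bogovski\u{\i}'s theorem (see \cite[Section III.3]{G}). In a connected finite union of bounded convex open sets, every $g\in L_2$ of mean zero is the divergence of a field $J\in W_0^{1,2}$ with $\|\nabla J\|_{L_2}\le C\|g\|_{L_2}$. The constant is uniform if the number of sets is bounded and they, as well as the overlaps connecting them, contain balls comparable to the union.

\section{A Lipschitz cone}

\subsection{The cross-section}

Let $\kappa=\alpha^2/\gamma^2$, $\vartheta=-\alpha d^2$ and $h'=d^{3/2}h$. The polygon $\cP$ is the union of three arms,
\begin{gather*}
T_1=\{\vartheta y_2<y_1<d,\ |y_2|<h\},\\
T_2=(h,h+2\kappa h')\times[h,d),\qquad T_3=[d,2d)\times(-h',h').
\end{gather*}
We prescribe
\begin{itemize}
\item condition (i) on the end $y_1=2d$ of $T_3$, and (ii) on the end $y_2=d$ of $T_2$,
\item condition (iii) on the left end of $T_1$, on the two sides lying on $y_1=d$, and on the parts $d^2<y_1<d$ of the long sides of $T_1$,
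\item condition (iv) on the remaining seven segments.
\end{itemize}
The cone has 14 faces. It is a Lipschitz graph cone, since $\cP$ is star-shaped with respect to a small disc with center $(h+\kappa h',0)$. We put
\[
\eta_0=0\ \mbox{ on }T_1,\qquad \eta_0=\frac{\alpha\,e_2}{\kappa\sqrt{2dh'}}\ \mbox{ on }T_2,\qquad
\eta_0=\frac{(\Lambda-\alpha)\,e_1}{\sqrt{2dh'}}\ \mbox{ on }T_3 .
\]
Then (e) holds, because $(\Lambda-\alpha)^2+\alpha^2/\kappa=(\Lambda-\zeta)(\Lambda-\bar\zeta)$. Only the width of $T_2$ and the slope of the left end depend on $\zeta$. For (f), we use a bi-Lipschitz change of variables close to the identity, equal to it for $y_1>3h$, and a small rotation of $v$ near the left end.

\subsection{Verification of the criterion}

\begin{Le}
Conditions {\em (a)} and {\em (b)} are satisfied.
\end{Le}

P r o o f. Let $\|W\|\le1$ and $R=(d/h')^{1/2}$. Note that $R\to\infty$ as $h\to0$. The numbers
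\[
g_2=\frac1{2\kappa h'}\int_{T_2}\eta_2\,dy,\qquad g_3=\frac1{2h'}\int_{T_3}\eta_1\,dy
\]
are $O(R)$. Let $\langle\cdot\rangle$ denote the mean over a cross-section of an arm. Integration from the Dirichlet end shows that $\langle v_1\rangle$ and $\langle\psi\rangle$ are $O(R)$ on $T_3$. It also shows that the mean of $\psi$ over the opening $\{d\}\times(-h',h')$ is $\psi_*=-g_3+O(dR)$.

On the square $S=(d-2h,d)\times(-h,h)$, put $N(g)=h^{-1}\|g\|_S+\|\nabla g\|_S$. Korn's inequality and the slip conditions on three sides of $S$ give $N(v)\le C(1+dN(\psi))$. Moreover,
\[
\|\nabla\psi\|_S\le1+hN(v),\qquad N(\psi)\le C|\psi_*|+O_d(1)\|\nabla\psi\|_S .
\]
For small $h$, we conclude that $N(\psi)=O(R)$, $N(v)=O(dR)$ and $\|\nabla\psi\|_S\le2$. By the trace inequality, the flux of $J$ through the opening is $O(\sqrt{hh'}\,dR)=O(d^{3/4}hdR)$. Since $(d/h)^{1/2}=d^{3/4}R$, integration along $T_1$ yields
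\begin{equation}\label{e1}
\langle\psi\rangle=-g_3+O(d^{3/4}R)\quad\mbox{on $T_1$ for }h<y_1<d .
\end{equation}

Next consider $S'=T_1\cap\{y_1<3h\}$. On the left end, $y\cdot n=0$ and hence $v\cdot n=0$. The only rigid motions with this property are the translations along this end. Thus there is a number $V$ such that $N(v-V(\vartheta,1))=O(1)$ on $S'$, and $\|\nabla\psi\|_{S'}\le C(1+h|V|)$. Consequently, $\langle v_2\rangle=V+O(R)$ on $T_2$. We integrate $\partial_2\psi=\eta_2+v_2$ along $T_2$ and use that $\psi=0$ at its end. For small $h$, this gives
\begin{equation}\label{e2}
dV=g_3-g_2+O(d^{3/4}R).
\end{equation}

In particular, $\langle\psi\rangle=O(R)$ on all arms, and $\|\psi\|_{S'}=O(hR)$. We apply (\ref{bar1}) to $T_1$ and $T_2$ starting from squares in $S'$, and to $T_3$ starting from the Dirichlet end. If $\delta_i$ is the width of $T_i$, we get $\delta_i\|v\|_{T_i}=O(d^2)$. So $\psi-\langle\psi\rangle$ has norm $O(d^2)$, and
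\[
\|\psi\|=O(\sqrt{hd}\,R)=O(d^{1/4}).
\]
This proves (a).

By the last estimates, there is a cross-section $y_1=t\in(d^2,2d^2)$ of $T_1$ on which $\int(|\psi|+h|v|)\,dy_2=O(\sqrt h/d)$. On it,
\[
J_1=v_1+O\big(d^2(|\psi|+h|v|)\big),\qquad \langle v_1\rangle=\vartheta V+O(d/\sqrt h).
\]
Thus the flux of $J$ through this section is $2h\vartheta V+O(d\sqrt h)$. The part of $\cP$ outside the rectangle $(t,d)\times(-h,h)$ has area $O(hd^2)$. By (\ref{TT1}), it contributes $O(d\sqrt h)$ to the integral of $\cT W$. Note that $d\sqrt h=d^{1/4}hdR$. Using (\ref{TT2}), (\ref{e1}) and (\ref{e2}) in the rectangle, we obtain
\[
\int_\cP\cT W\,dy=-2hd\big((\Lambda-\alpha)g_3+\alpha g_2\big)+O(d^{1/4}hdR).
\]
This is (b) with $c(d)=-(\sqrt2\,hdR)^{-1}$. \hfill$\Box$

\begin{Le}
Conditions {\em (c)} and {\em (d)} are satisfied.
\end{Le}

P r o o f. (c) After subtracting a constant, we may assume that $g$ has mean zero in $\Pi=(d^2,d)\times(-h,h)$, which contains most of the area of $\cP$. We cut $\Pi$, the rest of $T_1$, and the other two arms into cells of length comparable to their width. In each cell, Bogovski\u{\i}'s theorem applies to $g$ minus its mean.

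It remains to consider a function $g$ which is constant on the cells. In $\Pi$, we take $J=e_1\int_{d^2}^{y_1}g$, which vanishes at both ends. Every other cell has a Neumann side. There we use Bogovski\u{\i}'s theorem again, after subtracting a multiple of a rescaled fixed field which has nonzero flux through this side and vanishes on the other sides. Altogether, $\nabla\cdot J=g$ and $\|J\|_{W^{1,2}}\le C\|g\|$. The pair $(0,A^{-1}J)$ is admissible and has the required properties.

(d) Define $\psi_*$ and $V$ by $\eta_0=-\psi_*e_1/d$ on $T_3$ and $\eta_0=-(V+\psi_*/d)e_2$ on $T_2$. Then $|\psi_*|+d|V|=O(R)$. Let $j(y_1)$ be equal to $\vartheta V$ for $y_1<d/3$ and to zero for $y_1>2d/3$, with $j'=O(R)$. The pair
\[
W_1=\big(\rho^2\psi_*+y_1j,\ \ je_1+\psi_*y\big)
\]
has $J=\rho^{-2}je_1$, $\eps(v)=O(R)$, $\eta=O(dR)$ and $v=O(dR)$. Let $W_2$ be the pair (\ref{bend}) with $L=Vy_2$, where $\chi=1$ for $y_1<d^2/3$ and $\chi=0$ for $y_1>2d^2/3$. With $\mu=(d-y_2)/(d-h)$, we put
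\[
W_0=\begin{cases}W_1+W_2&\mbox{on }T_1,\\ \mu W_1+V(h\mu,e_2)&\mbox{on }T_2,\\ (2-y_1/d)\,W_1&\mbox{on }T_3.\end{cases}
\]
This pair is continuous and admissible. The norm of $W_2$ is $O_d(h^{3/2}R)$, which tends to zero with $h$. Apart from this term, $\eps(v)$ and $\eta-\eta_0$ are $O(R)$ pointwise. Hence their norms are $O(d^{1/4})$. \hfill$\Box$\\

By Lemma \ref{crit}, the implication $2)\Rightarrow3)$ of Theorem \ref{T1} is proved.

\section{The Dirichlet-Neumann problem}

\subsection{The cross-section}

On the unit square, let $\Phi_1$ and $\Phi_2$ be the solutions of
\[
-\Delta\Phi_1=1,\qquad -\Delta\Phi_2=\Theta:=c\sin(2\pi z_1)\sin(\pi z_2)
\]
with zero boundary values. By odd reflection, they belong to $W^{2,2}\cap C^1$ up to the boundary. Their gradients are orthogonal, since $\int\Phi_2=0$. We choose $c>0$ so that both have the same Dirichlet integral $c_0$. On ${\cal D}=(0,d)^2$, put
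\[
\beta(y)=\alpha+\gamma\Theta(y/d),\qquad \Phi(y)=(\Lambda-\alpha)\Phi_1(y/d)-\gamma\Phi_2(y/d),\qquad \eta_0=\nabla\Phi .
\]
Then $-d^2\Delta\Phi=\Lambda-\beta$ and $\int_{\cal D}\eta_0\cdot\eta_0\,dy=c_0(\Lambda-\zeta)(\Lambda-\bar\zeta)$.

Let $1/d$ and $d/(16h)$ be integers, and put
\[
s=d^3,\qquad k=d^{1/2},\qquad \tau=d^{1/8},\qquad \tau_j=(-1)^j\tau,\qquad e=(1,1),\quad e'=(1,-1).
\]
Let $\Sigma$ be the union of the segments $\Sigma_j=(0,d)\times\{js\}$, $0<j<d/s$. Its length is less than $1/d$. On $\Sigma_j$, we define
\[
m=\frac{y_1y_2}{1+y_2^2}-\frac{\beta s}{\tau_j},\qquad b=\frac{\tau_j}{1-m}\,(1,-m).
\]
Then $m=O(d^2)$ and
\begin{equation}\label{b}
b\cdot e=\tau_j,\qquad b\cdot(m,1)=0,\qquad b_2=O(d^2),\qquad (Ab)_2=\beta s\,\big(1+O(d^2)\big).
\end{equation}

We remove the layers $|y_2-js|\le h$ from ${\cal D}$ and denote the union of the remaining strips by $\Pi$. Each $\Sigma_j$ is covered by a row of nonoverlapping squares $Q$ of side $16h$ with centers on $\Sigma_j$, called cells. The upper and lower parts of $Q\cap\Pi$ are denoted by $Q^\pm$. Taking the center of a cell as origin, and the value of $m$ at this center, we introduce the points
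\begin{gather*}
X_0=0,\qquad X_+=2he,\qquad X_-=-2he-\tau_jh^2e',\\
X_1=\tfrac h2e',\qquad X_2=X_1+\tfrac h2e,\qquad Y_\pm=(5h,0)\pm2h(m,1).
\end{gather*}
In every cell we insert two structures, swept out by open squares with sides parallel to the axes:
\begin{itemize}
\item the {\em lever}, consisting of the bars $X_0X_+$, $X_0X_-$, $X_0X_1$, $X_1X_2$ with $\delta=kh^2$,
\item the {\em strut}, which is the bar $Y_-Y_+$ with $\delta=h^{3/2}$.
\end{itemize}
The right side of the square with center $X_2$ is called the {\em anchor}.

The polygon $\cP$ is the union of $\Pi$ and all levers and struts. It is connected and bounded by finitely many disjoint simple closed polygons. We prescribe the Dirichlet condition on $\partial\cP\cap\partial{\cal D}$ and on the anchors, and the Neumann condition on all other sides.

The levers will make neighboring strips slide along each other at a rate proportional to $\psi$. The inclined struts convert this sliding into a change of the width of the layers.

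The area of ${\cal D}\setminus\Pi$ tends to zero with $h$, so (e) holds. Only the slopes of the struts depend on $\zeta$. A bi-Lipschitz change of variables close to the identity therefore gives (f).

\subsection{Estimates for admissible pairs}

Let $g^\pm$ be the traces of $g|_\Pi$ above and below the layers, regarded as functions on $\Sigma$, and let $[g]=g^+-g^-$. By $o_h$ we denote quantities which tend to zero as $h\to0$ for fixed $d$, uniformly for $\|W\|\le1$ and $\zeta\in B$. For functions on $\Sigma$, this is meant in $L_2(\Sigma)$.

\begin{Le}\label{jump}
If $\|W\|\le1$, then $\|\psi\|=O(d)$ and
\[
[\psi]=o_h,\qquad [v]=b\,(\psi^++\xi)+o_h,\quad\mbox{where }\ \|\xi\|_{L_2(\Sigma)}\le Cd^{-3/8}.
\]
In particular, condition {\em (a)} is satisfied.
\end{Le}

P r o o f. The pair $W$ vanishes on the vertical sides of every strip. Horizontal integration gives $\|v_1\|_\Pi\le d$ and then $\|\psi\|_\Pi\le Cd$. By Korn's inequality in the strips, the norms of $\psi$ and $v$ in $W^{1,2}(\Pi)$ are $O_d(1)$.

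Let $g$ be $\psi$ or $v$, and let $X$ be $X_\pm$ or $Y_\pm$. The trace inequality and the imbedding $W^{1,2}\subset L_8$ in $Q^\pm$ give
\begin{equation}\label{trace}
\sum_Q\int_{Q\cap\Sigma}|g^\pm-g_X|^2\,dy_1\le Ch\,(kh)^{-1/2}\|\nabla g\|^2_\Pi=o_h .
\end{equation}
Hence $\sum_Qh|g_X|^2=O_d(1)$. We apply (\ref{bar1}) to the levers and struts, starting from $X_+$ and $Y_+$. Since $l^2/\delta=O_d(1)$, we obtain first $\|v\|=O_d(1)$, then $\|\nabla\psi\|=O_d(1)$, and finally $\|\psi\|_{\cP\setminus\Pi}=o_h$. Thus $\|\psi\|=O(d)$.

Let ${\cal E}_Q^2$ be the contribution of the cell $Q$ to $\|W\|^2$. We write $\approx$ for equality up to
\[
O\big((kh)^{-1/2}{\cal E}_Q+h|v_{X_+}|+h|v_{X_-}|\big).
\]
Since $W$ vanishes on the anchor, the inequalities of Korn and Poincar\'e give $|v_{X_2}|+|\psi_{X_2}|\le C{\cal E}_Q$. Applying (\ref{bar2}) to the four bars of the lever, we find
\begin{gather*}
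\psi_{X_1}\approx0,\qquad \psi_{X_1}\approx\psi_{X_0}+\tfrac h2\,v_{X_0}\cdot e',\qquad \psi_{X_0}\approx\psi_{X_+},\\
v_{X_0}\cdot e\approx v_{X_+}\cdot e,\qquad v_{X_0}\cdot\big(e+\tfrac12\tau_jhe'\big)\approx v_{X_-}\cdot e .
\end{gather*}
Consequently,
\[
(v_{X_+}-v_{X_-})\cdot e\approx\tau_j\psi_{X_+}.
\]
For the strut, (\ref{bar2}) gives
\[
\big|(v_{Y_+}-v_{Y_-})\cdot(m,1)\big|+|\psi_{Y_+}-\psi_{Y_-}|\le C\big(h^{-1/4}{\cal E}_Q+h|v_{Y_-}|\big).
\]
We square these estimates, multiply by $h$, sum over the cells and use (\ref{trace}). The result is
\[
[\psi]=o_h,\qquad [v]\cdot(m,1)=o_h,\qquad \big\|[v]\cdot e-\tau_j\psi^+\big\|_{L_2(\Sigma)}\le Ck^{-1/2}.
\]
By (\ref{b}), the assertion holds with $\xi=[v]\cdot e/\tau_j-\psi^+$. \hfill$\Box$

\begin{Le}
Condition {\em (b)} is satisfied with $c(d)=d^{-2}$.
\end{Le}

P r o o f. Let $\|W\|\le1$. We have $\partial_2\psi=\eta_2+v_2$ and $\partial_2v_2=\eps_{2,2}(v)$. Therefore, on a vertical segment across a strip, $\psi$ differs from an affine function by at most $\int(|\eta|+s|\eps(v)|)\,dy_2$. The $L_1$ norms of $\eta$ and $\eps(v)$ are $O(d)$, and that of $\psi$ is $O(d^2)$. It follows that $\|\psi^\pm\|_{L_1(\Sigma)}\le Cd^2/s=C/d$.

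The trapezoidal rule is exact for affine functions, and $\beta$ varies by $O(s/d)$ across a strip. Since $[\psi]=o_h$ and $\psi=0$ on $\partial{\cal D}$, we get
\[
s\int_\Sigma\beta\psi^+\,dy_1=\int_\Pi\beta\psi\,dy+O(sd)+o_h .
\]
By Lemma \ref{jump}, $\|\xi\|_{L_1(\Sigma)}\le Cd^{-7/8}$ and $[J_2]=(Ab)_2(\psi^++\xi)+o_h$. Using (\ref{b}), we obtain
\[
\int_\Pi\nabla\cdot J\,dy=-\int_\Sigma[J_2]\,dy_1=-\int_\Pi\beta\psi\,dy+O(d^{17/8})+o_h .
\]
The integral of $\cT W$ over $\cP\setminus\Pi$ is $o_h$ by (\ref{TT1}). Hence (\ref{TT2}) yields
\begin{equation}\label{f1}
d^{-2}\int_\cP\cT W\,dy=d^{-2}\int_\Pi(\Lambda-\beta)\psi\,dy+O(d^{1/8})+o_h .
\end{equation}
On the other hand, integration by parts in the strips gives
\begin{gather*}
\int_\Pi\nabla\Phi\cdot\nabla\psi\,dy=d^{-2}\int_\Pi(\Lambda-\beta)\psi\,dy+o_h,\\
\int_\Pi\nabla\Phi\cdot v\,dy=-\int_\Pi\Phi\,\nabla\cdot v\,dy-\int_\Sigma\Phi\,b_2(\psi^++\xi)\,dy_1+o_h=O(d)+o_h .
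\end{gather*}
Thus the right-hand side of (\ref{f1}) equals $\int_\cP\eta_0\cdot\eta\,dy+O(d^{1/8})+o_h$. \hfill$\Box$

\subsection{Construction of admissible pairs}

\begin{Le}\label{frame}
Let $\psi_*\in\mathbb C$ and $v_\pm\in\mathbb C^2$ satisfy $v_+-v_-=b\psi_*$, where $b$ is taken at the center of a cell $Q$. Then the constant pairs $(\psi_*,v_\pm)$ on $Q^\pm$ have an extension to $Q\cap\cP$ which vanishes on the anchor and satisfies
\[
{\cal E}_Q^2\le C(k^3h+h^{3/2})|\psi_*|^2+Ch^2|v_+|^2 .
\]
\end{Le}

P r o o f. We take the center of $Q$ as origin and define a vector $z$ by
\[
z\cdot e=v_+\cdot e,\qquad z\cdot e'=v_-\cdot e'-2\psi_*/h .
\]
Since $b\cdot e=\tau_j$, we have $z\cdot X_\pm=v_\pm\cdot X_\pm$. To the points $X_\pm,X_0,X_1,X_2$, we assign the affine functions
\begin{gather*}
L_\pm=\psi_*+v_\pm\cdot y,\qquad L_0=\psi_*+z\cdot y,\\
L_1=L_0(X_1)+\tfrac12(z\cdot e')\,e'\cdot(y-X_1),\qquad L_2=L_0(X_1)=\tfrac h2\,v_-\cdot e'.
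\end{gather*}
To $Y_\pm$, we assign $\psi_*+v_\pm\cdot(y-(5h,0))$. The two functions belonging to the ends of any bar agree on its axis. For the strut, this follows from $b\cdot(m,1)=0$.

We join the pairs $(L,\nabla L)$ by means of (\ref{bend}), placing the transitions away from $\Pi$ and from the other bars. The contribution to ${\cal E}_Q^2$ is at most $C(kh)^3(|\psi_*|^2h^{-2}+|v_+|^2)$ for the lever and $Ch^{3/2}|\psi_*|^2$ for the strut.

Now $v$ has the required values on $Q^\pm$ and on the anchor. The same is achieved for $\psi$ by adding a function of size $O(h|v_+|+h|v_-|)$ with gradient $O(|v_+|+|v_-|)$. This costs at most $Ch^2(|v_+|^2+|\psi_*|^2)$. \hfill$\Box$

\begin{Le}
Conditions {\em (c)} and {\em (d)} are satisfied.
\end{Le}

P r o o f. Let $\chi_Q\in C_0^\infty(Q)$ be equal to one on the concentric square of side $14h$, with $|\nabla\chi_Q|\le C/h$.

(c) We may assume that $g$ has mean zero. Extend it by zero to ${\cal D}$ and solve $\nabla\cdot J=g$ in $W_0^{1,2}({\cal D})$. Then $v=A^{-1}J$ satisfies $\|v\|_{W^{1,2}({\cal D})}\le C\|g\|$. On $Q^\pm$, we replace $v$ by $v-\chi_Q(v-v_Q)$, where $v_Q$ is the mean over $Q$. We put $\psi=0$ in $\Pi$, and on the lever and the strut we use Lemma \ref{frame} with $\psi_*=0$, $v_\pm=v_Q$. Since $h^2|v_Q|^2\le\|v\|_Q^2$, the resulting pair $W_1\in\cH$ has norm at most $C\|g\|$. The function $g_1=g-\cT W_1$ vanishes outside the cells, and $\|g_1\|\le C\|g\|$.

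Every cell contains a square of side $h$ lying in the layer, to the left of the lever and outside $\cP$. We extend $g_1$ from $Q\cap\cP$ to $Q$ by a constant on this square and by zero elsewhere, so that the mean is zero.

Let $Q'$ be obtained from $Q$ by removing the closed square of side $kh^2$ which adjoins the anchor on the right. Then $Q\cap\cP\subset Q'$, and $Q'$ is a union of four overlapping rectangles with sides comparable to $h$. Hence there is $J_Q\in W_0^{1,2}(Q')$ with $\nabla\cdot J_Q=g_1$ and $\|\nabla J_Q\|_{Q'}\le C\|g_1\|_{Q\cap\cP}$. The required pair is $W_1+(0,A^{-1}\sum_QJ_Q)$.

(d) We approximate $\Phi_1,\Phi_2$ in $W_0^{1,2}$ by smooth functions with compact support. Let $\psi$ be formed from these in the same way as $\Phi$. The constants below may depend on this approximation. For $js<y_2<(j+1)s$, put
\[
v=\tfrac12\tau_j\psi\,e_1+(j+1-y_2/s)\,r_j(y_1),\qquad r_j=(b-\tau_je_1)\psi\big|_{\Sigma_j},\quad r_0=0 .
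\]
Then $v$ vanishes on $\partial{\cal D}$ and has the jump $b\psi$ across $\Sigma$. Since $r_j=O(\tau d^2)$ and $r_j'=O(\tau d)$, we have $v=O(\tau)$ and $\nabla v=O(\tau/d)$ outside $\Sigma$. So $\eps(v)$ and $\eta-\nabla\psi$ have norm $O(\tau)$ in $\Pi$.

On $Q^\pm$, we use $\chi_Q$ to interpolate between $(\psi,v)$ and its one-sided limit at the center of $Q$. This changes the pair and its gradient by $O_d(1)$ on a set of area $o_h$. Then we apply Lemma \ref{frame}. There are fewer than $1/(dh)$ cells, so the levers and struts contribute $O(k^3/d)+o_h=O(d^{1/2})$ to the square of the norm.

We have obtained a pair in $\cH$ with $\|\eps(v)\|+\|\eta-\nabla\psi\|=O(\tau)$, where $\psi$ denotes the original smooth function. Condition (d) follows if we let the approximations converge sufficiently slowly as $d\to0$. \hfill$\Box$\\

Lemma \ref{crit} now gives the implication $2)\Rightarrow4)$. The proof of Theorem \ref{T1} is complete.

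\section{Weak solutions of the nonlinear problem}

We prove Theorem \ref{T2}. It suffices to consider $12/7\le s<2$. Choose a nonreal $\lambda$ such that $\theta=\frac12+\re\lambda$ satisfies
\[
0<\theta<\theta':=\frac12-\frac3q,\qquad \theta<\frac3s-\frac32 .
\]
Let $\cK$ be the cone of Section 3 or of Section 4 with eigenvalue $\lambda$. We put $\cG=\cK\cap\{x_3<1\}$ and prescribe the Dirichlet condition on the base. For the cone of Section 3, $\cG$ is star-shaped with respect to a ball and hence Lipschitz.

Let ${\cal V}$ be the space of admissible fields in $W^{1,2}(\cG)^3$. A weak solution of the Stokes problem with force $F$ is a pair $(u,p)\in{\cal V}\times L_2(\cG)$ with $\nabla\cdot u=0$ and
\begin{equation}\label{weak}
\int_\cG\big(2\eps(u):\eps(v)-p\,\nabla\cdot v\big)\,dx=\int_\cG F\cdot v\,dx\quad\mbox{for all }v\in{\cal V}.
\end{equation}
For the Navier-Stokes problem with force $tf$, we have $F=tf-(u\cdot\nabla)u\in L_{3/2}(\cG)^3$.

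The domain $\cG$ is a connected finite union of convex open sets and has both Dirichlet and Neumann faces. Hence the inequalities of Korn and Sobolev hold, and the divergence maps ${\cal V}$ onto $L_2(\cG)$. So the Stokes problem is uniquely solvable for every force in ${\cal V}^*$ and every prescribed divergence in $L_2(\cG)$. By the contraction principle, as in \cite[Th.1.2]{MR}, the nonlinear problem has for small $t$ a unique small solution, and $\|u\|_{W^{1,2}}\le C|t|$.

\subsection{A dual singular solution}

By Lemma \ref{L1}, there is a solution $(U,P)$ in $\cK$ with $U\ne0$ homogeneous of degree $-1-\lambda$. We multiply it by a cut-off function equal to one near the vertex. This produces a force in ${\cal V}^*$ and a divergence in $L_2(\cG)$, which we remove by subtracting a weak solution.

Taking the real or imaginary part, we obtain a real pair $(u^*,p^*)$ with the following properties. The field $u^*$ is admissible and solenoidal, $u^*\notin W^{1,2}(\cG)^3$, and (\ref{weak}) holds with $F=0$ for all $v\in{\cal V}$ vanishing near the origin. On $\cK_r=\{x\in\cK:\ r<|x|<2r\}$, we have for small $r$
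\begin{equation}\label{dual}
r^{-1}\|u^*\|_{\cK_r}+\|\nabla u^*\|_{\cK_r}+\|p^*\|_{\cK_r}\le Cr^{-\theta}.
\end{equation}
Summing over dyadic $r$, we conclude that $u^*\in L_3(\cG)^3$ and $(u^*,p^*)\in W^{1,s}(\cG)^3\times L_s(\cG)$.

\begin{Le}\label{orth}
Let $(u,p)$ be a weak solution of the Stokes problem with $F\in L_{3/2}(\cG)^3$. If $u\in L_q(\cG)^3$, then $\int_\cG F\cdot u^*\,dx=0$.
\end{Le}

P r o o f. By H\"older's inequality, $r^{-1}\|u\|_{\cK_r}\le Cr^{\theta'}$ and $\|F\|_{L_{6/5}(\cK_r)}\le Cr^{1/2}$. Put $E(r)=\|\nabla u\|_{\cK_r}+\|p\|_{\cK_r}$.

The sets $\cK_r$ are similar Lipschitz domains with a Neumann face. Therefore $p|_{\cK_r}$ is the divergence of a field $v\in{\cal V}$ supported in $\overline{\cK_r}$, with a scale invariant bound. Inserting $v$ into (\ref{weak}) and using Korn's inequality, we get
\[
E(r)\le C\big(\|\eps(u)\|_{\cK_r}+r^{\theta'}\big).
\]
Testing (\ref{weak}) with $u$ times a cut-off function gives
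\[
\|\eps(u)\|^2_{\cK_r}\le Cr^{\theta'}\big(r^{\theta'}+E(r/2)+E(r)+E(2r)\big).
\]
Thus $E(r)=O(r^c)$ with $c\le\theta'$ implies $E(r)=O(r^{(c+\theta')/2})$. Starting from $c=0$, we obtain $E(r)=o(r^\theta)$ after finitely many steps.

Let $\chi_r(x)=\chi(x/r)$, where $\chi$ is smooth, $\chi=0$ for $|x|<1$ and $\chi=1$ for $|x|>2$. We test the equation for $u$ with $\chi_ru^*$, the equation for $u^*$ with $\chi_ru$, and subtract. On the left, only terms containing $\nabla\chi_r$ remain. By (\ref{dual}),
\[
\Big|\int_\cG\chi_rF\cdot u^*\,dx\Big|\le Cr^{-\theta}\big(E(r)+r^{\theta'}\big)\to0\quad\mbox{as }r\to0 .
\]
Since $F\cdot u^*$ is integrable, the lemma follows. \hfill$\Box$

\subsection{Proof of Theorem \ref{T2}}

1) Let $f\in C_0^\infty(\cG)^3$ satisfy $\int_\cG f\cdot u^*\,dx\ne0$. If the small solution with force $tf$ belongs to $L_q(\cG)^3$, then Lemma \ref{orth} gives
\[
|t|\,\Big|\int_\cG f\cdot u^*\,dx\Big|=\Big|\int_\cG(u\cdot\nabla)u\cdot u^*\,dx\Big|
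\le\|u\|_{L_6}\|\nabla u\|_{L_2}\|u^*\|_{L_3}\le Ct^2 .
\]
This is impossible for small $t\ne0$.

2) Since $s'=s/(s-1)<3$, we have $\chi_rv\to v$ in $W^{1,s'}(\cG)^3$ for every $v$ in this space. Hence $(u^*,p^*)$ satisfies (\ref{weak}) with $F=0$ for all admissible $v\in W^{1,s'}(\cG)^3$.

We seek a solution in the form $(u,p)=t(u^*,p^*)+(\tilde u,\tilde p)$, where $(\tilde u,\tilde p)\in{\cal V}\times L_2(\cG)$ solves the Stokes problem with force $-(u\cdot\nabla)u$. For $s\ge12/7$, the bilinear mapping $(u,v)\mapsto(u\cdot\nabla)v$ is continuous from $W^{1,s}\times W^{1,s}$ into $L_{6/5}\subset{\cal V}^*$. So for small $t$, the contraction principle gives such a pair $(\tilde u,\tilde p)$ with norm $O(t^2)$.

Then $(u,p)$ solves the problem with $f=0$, and its norm in $W^{1,s}(\cG)^3\times L_s(\cG)$ is $O(|t|)$. For $t\ne0$, we have $u\ne0$, since $u^*\notin W^{1,2}(\cG)^3$. The proof is complete. \hfill$\Box$

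\begin{thebibliography}{9}
\bibitem{CS} M.~Camar-Eddine, P.~Seppecher, Determination of the closure of the set of elasticity functionals, Arch. Ration. Mech. Anal. 170 (2003), 211--245.
\bibitem{D} M.~Dauge, Stationary Stokes and Navier-Stokes systems on two- or three-dimensional domains with corners, Part I, SIAM J. Math. Anal. 20 (1989), 74--97.
\bibitem{G} G.~P.~Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems, 2nd ed., Springer, 2011.
\bibitem{KMR98} V.~A.~Kozlov, V.~G.~Maz'ya, J.~Rossmann, Conic singularities of solutions to problems in hydrodynamics of a viscous fluid with a free surface, Math. Scand. 83 (1998), 103--141.
\bibitem{KMR} V.~A.~Kozlov, V.~G.~Maz'ya, J.~Rossmann, Spectral Problems Associated with Corner Singularities of Solutions to Elliptic Equations, Amer. Math. Soc., 2001.
\bibitem{KMS} V.~A.~Kozlov, V.~G.~Maz'ya, C.~Schwab, On singularities of solutions to the Dirichlet problem of hydrodynamics near the vertex of a cone, J. Reine Angew. Math. 456 (1994), 65--97.
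\bibitem{MP} V.~G.~Maz'ya, B.~A.~Plamenevski\u{\i}, The first boundary value problem for classical equations of mathematical physics in domains with piecewise smooth boundaries I, II, Z. Anal. Anwendungen 2 (1983), 335--359, 523--551.
\bibitem{MR} V.~Maz'ya, J.~Rossmann, Mixed boundary value problems for the Navier-Stokes system in polyhedral domains, arXiv:math-ph/0602054.
\bibitem{MC} G.~W.~Milton, A.~V.~Cherkaev, Which elasticity tensors are realizable?, J. Eng. Mater. Technol. 117 (1995), 483--493.
\end{thebibliography}

\end{document}
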